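\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CCC}{\mathscr C}
\newcommand{\DDD}{\mathscr D}
\newcommand{\Uu}{\mathcal U}
\newcommand{\tp}{\operatorname{top}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Structurally bounded expansion and low shrubdepth covers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Kreutzer, Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk, Siebertz and Toru\'nczyk proved that a graph class is a first-order transduction of a class of bounded expansion exactly when it has low shrubdepth covers. We give a short proof of both implications. It relies on Gaifman's locality theorem and on the existence of low treedepth colorings. It needs no quantifier elimination and no definability of decompositions, and it imports no theorem about shrubdepth.
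\end{abstract}

\section{Introduction}

Classes of \emph{bounded expansion}~\cite{Sparsity} are a broad family of sparse graph classes on which first-order logic is well understood~\cite{DKT}. Their images under first-order transductions, the classes of \emph{structurally bounded expansion}, may be dense. Gajarsk\'y et al.~\cite{SBE} found a description of these images that does not mention logic.

\medskip\noindent\textbf{Covers.}
Graphs from a class of bounded expansion can be covered by boundedly many induced subgraphs of bounded treedepth so that any $p$ vertices lie together in one of them~\cite{Grad}. The main theorem of~\cite{SBE} says that, with \emph{shrubdepth}~\cite{Shrub} in place of treedepth, this property characterizes structurally bounded expansion. The existence of such covers was known earlier for powers of graphs from classes of bounded expansion~\cite{KPS}.

\medskip\noindent\textbf{Earlier proofs.}
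In~\cite{SBE}, covers are obtained from a quantifier elimination procedure that passes from bounded-depth forests to bounded treedepth and then to bounded expansion. For the converse, decompositions of the sets of a $2$-cover are glued into one graph. This graph is proved sparse by constructing it with an almost quantifier-free transduction, showing that such transductions preserve low shrubdepth covers, and showing that shrubdepth collapses to treedepth when a bi-clique is excluded.

Dreier~\cite{Lacon} and Dreier, Gajarsk\'y, Kiefer, Pilipczuk and Toru\'nczyk~\cite{Bushes} replaced quantifier elimination by weak coloring numbers and a local Feferman--Vaught theorem. They first build a global decomposition of the graph. In~\cite{Bushes}, covers are then extracted from such a decomposition, using that transductions preserve bounded shrubdepth. In the other direction, Dreier, Gajarsk\'y and Pilipczuk~\cite{Reversal} recently sparsified every monadically stable class of inherently linear neighborhood complexity. Their proof uses Haussler's packing lemma and Dvo\v{r}\'ak's theorem on induced subdivisions, and it too constructs the sparse graph by a transduction.

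\medskip\noindent\textbf{Our contribution.}
We prove both implications by one method, which uses the covers twice. A first cover gives every vertex $v$ a set $W(v)$ of boundedly many \emph{witnesses}. For a set $U$ of a second cover, we keep the vertices whose witnesses all lie in $U$. The tree that decomposes $U$ then serves, almost unchanged, as the decomposition we are looking for. In one direction, the witnesses of $v$ are its ancestors in depth-first search forests. In the other, they form short paths joining $v$ to representatives of its connected components.

Several ingredients are borrowed. From~\cite{SBE} we take the passage from $U$ to $\{v: W(v)\subseteq U\}$, the gluing of trees along their leaves, and the use of components of bounded diameter. The use of small local separators follows~\cite{Types,Lacon,Bushes}. What we add are Claims~\ref{cl:sep} and~\ref{cl:high}, which compare the trees of the two covers directly. The first takes the place of quantifier elimination and of the global decompositions. The second takes the place of the definability argument.

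\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:main} states the theorem, and Sections~\ref{sec:forward} and~\ref{sec:backward} prove one implication each. Two routine reformulations, marked with $(\star)$, are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. We identify connected components with their vertex sets. In a rooted forest, $s\preceq t$ means that $s$ is an ancestor of $t$, where every node is its own ancestor; we also say that $t$ is \emph{below} $s$. Roots have depth $0$. In a rooted tree, $\tp(Z)$ is the least common ancestor of a nonempty set $Z$ of nodes, and $u\wedge v=\tp(\{u,v\})$.

\subsection{Logic and transductions}

A \emph{colored graph} is a graph with unary predicates. In a class of colored graphs, these come from one finite signature. As in~\cite{SBE}, a \emph{transduction} is a finite composition of the following operations on structures:
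\begin{itemize}[nosep]
\item adding a nondeterministically chosen unary predicate;
\item adding a first-order definable relation or partial unary function;
\item forgetting a symbol, or passing to a definable induced substructure;
\item taking two disjoint copies, marking the second, and linking each element to its copy.
\end{itemize}
A class $\CCC$ of graphs is \emph{encoded} in a class $\DDD$ of colored graphs if there is a first-order formula $\phi(x,y)$ such that for each $G\in\CCC$ some $H\in\DDD$ satisfies $V(G)\subseteq V(H)$ and
\begin{equation}\label{eq:enc}
uv\in E(G)\iff H\models\phi(u,v)\qquad\text{for all distinct }u,v\in V(G).
\end{equation}

We quote two textbook facts; see~\cite{Libkin}. The first is that the rank-$q$ type of a disjoint union of two pointed structures is determined by their rank-$q$ types. The second is Gaifman's theorem.

\begin{theorem}[\cite{Gaifman}]\label{thm:gaifman}
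A formula $\phi(x,y)$ of quantifier rank $q$ on colored graphs is equivalent to a Boolean combination of sentences and of formulas evaluated in the colored subgraph induced by the vertices at distance at most $7^q$ from $x$ or $y$.
\end{theorem}

\subsection{Treedepth and shrubdepth}

An \emph{elimination forest} of a graph $H$ is a rooted forest on $V(H)$ in which the ends of every edge of $H$ are $\preceq$-comparable. The \emph{treedepth} of $H$ is the least depth of such a forest. We use three elementary facts~\cite[Chapter~6]{Sparsity}.
\begin{enumerate}[(T1),nosep]
\item Given an elimination forest of $H$, every connected subgraph $Q$ of $H$ has a vertex that is an ancestor of all vertices of $Q$.
\item A depth-first search (DFS) forest of $H$ is both a subgraph and an elimination forest of $H$. Its depth is bounded in terms of the treedepth of $H$.
\item If $H$ has treedepth at most $d$, then every minor $M$ of $H$ has at most $d|V(M)|$ edges.
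\end{enumerate}

\paragraph{Shrubdepth.}
An \emph{$(h,m)$-model} of a graph $G$ is a rooted tree $T$ of depth at most $h$, with the vertices of $G$ among its leaves, together with a labeling $\lambda$ of $V(G)$ by at most $m$ labels, such that
\begin{center}
the adjacency of distinct $u,v\in V(G)$ is determined by $(\lambda(u),\lambda(v),u\wedge v)$.
\end{center}
For an inner node $t$, let $C(t)$ be the set of pairs $(\lambda(u),\lambda(v))$ with $uv\in E(G)$ and $u\wedge v=t$. This relation is symmetric, and distinct $u,v$ are adjacent exactly when $(\lambda(u),\lambda(v))\in C(u\wedge v)$. So deleting the nodes with no vertex of $G$ below them gives a \emph{connection model} in the sense of~\cite{SBE}. A class has \emph{bounded shrubdepth} if, for some $h$ and $m$, all its graphs have $(h,m)$-models.

A \emph{$k$-flip} of $G$ is specified by a map $\mu\colon V(G)\to[k]$ and a symmetric relation $R\subseteq[k]^2$. It arises by toggling the adjacency of all distinct $u,v$ with $(\mu(u),\mu(v))\in R$. Using the labels $(\lambda(v),\mu(v))$, we see the following.
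\begin{enumerate}[(F)]
\item The tree of an $(h,m)$-model of $G$ is also the tree of an $(h,km)$-model of every $k$-flip of an induced subgraph of $G$.
\end{enumerate}

\subsection{Bounded expansion}

A \emph{depth-$r$ minor} is a minor whose branch sets have radius at most $r$. A class has \emph{bounded expansion} if for each $r$ the ratio $|E(M)|/|V(M)|$ is bounded over the depth-$r$ minors $M$ of its graphs. Colors are ignored in this definition.

\begin{theorem}[\cite{Grad}]\label{thm:ltd}
For every class $\DDD$ of bounded expansion and every $p$ there is $n$ such that each graph of $\DDD$ has a vertex coloring with $n$ colors in which any $p$ color classes induce a subgraph of treedepth at most $p$.
\end{theorem}

\section{Main result}\label{sec:main}

\begin{definition}
A class of graphs has \emph{structurally bounded expansion} if it is contained in the image of a class of graphs of bounded expansion under a transduction.
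\end{definition}

\begin{lemma}[$\star$]\label{lem:enc}
A class of graphs has structurally bounded expansion if and only if it is encoded in a class of colored graphs of bounded expansion.
\end{lemma}

\begin{definition}
For $p\ge1$, a \emph{$p$-cover} of $G$ is a family of subsets of $V(G)$ such that any set of at most $p$ vertices is contained in one of them. A class $\CCC$ has \emph{low shrubdepth covers} if for every $p$ there are $N,h,m$ such that each $G\in\CCC$ has a $p$-cover by at most $N$ sets $U$, where every $G[U]$ has an $(h,m)$-model. \emph{Low treedepth covers} are defined likewise, with the requirement that every $G[U]$ has treedepth at most some $d$ depending only on $\CCC$ and $p$.
\end{definition}

\begin{lemma}[$\star$]\label{lem:covers}
A class has bounded expansion if and only if it has low treedepth covers.
\end{lemma}

\begin{theorem}[Gajarsk\'y et al.~\cite{SBE}]\label{thm:main}
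For every class of graphs, having structurally bounded expansion is equivalent to having low shrubdepth covers.
\end{theorem}

By Lemmas~\ref{lem:enc} and~\ref{lem:covers}, the theorem is the conjunction of the following two propositions.

\begin{proposition}\label{pro:forward}
If $\CCC$ is encoded in a class with low treedepth covers, then $\CCC$ has low shrubdepth covers.
\end{proposition}

\begin{proposition}\label{pro:backward}
If $\CCC$ has low shrubdepth covers, then $\CCC$ is encoded in a class with low treedepth covers.
\end{proposition}

\section{Proof of Proposition~\ref{pro:forward}\quad{\normalfont\itshape\normalsize(from transductions to covers)}}\label{sec:forward}

A set $S$ \emph{$r$-separates} two vertices if every path of length at most $r$ between them has a vertex, possibly an end, in $S$. The next lemma is a case of the local Feferman--Vaught theorem~\cite{Types,Lacon}, in the form used in~\cite{Transducibility}. We include a proof.

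\begin{lemma}\label{lem:local}
For every formula $\phi(x,y)$ there is $r$, and for every $k$ there is then $m$, such that the following holds. For each colored graph $H$ and each set $S$ of at most $k$ vertices there is a map $\mu_S\colon V(H)\to[m]$ such that, for distinct $u,v$ that are $r$-separated by $S$, the pair $(\mu_S(u),\mu_S(v))$ determines whether $H\models\phi(u,v)$.
\end{lemma}

\begin{proof}
Let $q$ be the quantifier rank of $\phi$ and put $r=2\cdot7^q+1$. Obtain $H'$ from $H$ by deleting all edges incident to $S$ and adding $2k$ colors: one for $\{w\}$ and one for $N_H(w)$, for each $w\in S$, with unused colors left empty. Adjacency in $H$ has a quantifier-free definition in $H'$. Hence $\phi$ on $H$ is equivalent to a formula $\phi'$ on $H'$ that has rank $q$ and depends only on $\phi$ and $k$.

Apply Theorem~\ref{thm:gaifman} to $\phi'$, and let $q'$ bound the ranks of the resulting local formulas. Let $\mu_S(v)$ be the rank-$q'$ type of $v$ in its ball of radius $7^q$ in $H'$. The number of such types is bounded in terms of $\phi$ and $k$. If $S$ $r$-separates distinct $u,v$, then their distance in $H'$ exceeds $r$, so their balls are disjoint and not joined by an edge. Thus $\mu_S(u)$ and $\mu_S(v)$ determine the truth of the local formulas at $(u,v)$. The truth of the sentences does not depend on $u,v$.
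\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:forward}]
Let $\phi$ encode $\CCC$ in a class $\DDD$ with low treedepth covers, and let $r$ be given by Lemma~\ref{lem:local}. Fix $p$, and let $G\in\CCC$ and $H\in\DDD$ satisfy~\eqref{eq:enc}. Below, \emph{bounded} means bounded in terms of $\DDD$, $\phi$ and $p$.

\smallskip\noindent\emph{The first cover.}
Take an $(r+1)$-cover $U_1,\dots,U_N$ of $H$ of bounded size and treedepth, and let $F_j$ be a DFS forest of $H[U_j]$. For $v\in V(H)$ let
\[
W(v)=\{w: w \text{ is an ancestor of } v \text{ in some } F_j\}.
\]
Then $v\in W(v)$, and by (T2) we have $|W(v)|\le c$ for a bounded $c$.

\smallskip\noindent\emph{The second cover.}
Take a $pc$-cover $\Uu$ of $H$ of bounded size and treedepth. The sets
\[
X_U=\{v\in V(G): W(v)\subseteq U\},\qquad U\in\Uu,
\]
form a $p$-cover of $G$, since $p$ vertices have at most $pc$ witnesses in total. It remains to fix $U$ and to find a model of $G[X_U]$ of bounded depth with boundedly many labels.

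Let $F$ be an elimination forest of $H[U]$ of bounded depth, made into a tree by adding a new root $\bot$ with $W(\bot)=\emptyset$. The symbols $\preceq$ and $\wedge$ now refer to $F$. For each node $t$ of $F$, the set
\[
S(t)=\bigcup_{a\preceq t}W(a)
\]
has bounded size.

\begin{claim}\label{cl:sep}
Any two distinct $u,v\in X_U$ are $r$-separated in $H$ by $S(u\wedge v)$.
\end{claim}

\begin{proof}
A path $P$ of length at most $r$ between $u$ and $v$ lies in some $U_j$. By (T1), it has a vertex $w$ that is an ancestor of both $u$ and $v$ in $F_j$. Let $Q$ be the union of the paths in $F_j$ from $u$ to $w$ and from $v$ to $w$. By (T2), $Q$ is a connected subgraph of $H$, and its vertices lie in $W(u)\cup W(v)\subseteq U$. By (T1) applied to $F$, some vertex $a$ of $Q$ satisfies $a\preceq u\wedge v$. In $F_j$, the vertex $w$ is an ancestor of every vertex of $Q$. Hence $w\in W(a)\subseteq S(u\wedge v)$.
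\end{proof}

Label each $v\in X_U$ by the sequence
\[
\lambda(v)=\bigl(\mu_{S(t)}(v)\bigr)_{t\preceq v},
\]
listed from the root down, where the maps $\mu_{S(t)}$ come from Lemma~\ref{lem:local}. The number of labels is bounded. For distinct $u,v\in X_U$ and $t=u\wedge v$, the values $\mu_{S(t)}(u)$ and $\mu_{S(t)}(v)$ appear in $\lambda(u)$ and $\lambda(v)$ at the position given by the depth of $t$. By Claim~\ref{cl:sep} and Lemma~\ref{lem:local}, the triple $(\lambda(u),\lambda(v),t)$ therefore determines whether $uv\in E(G)$. To get the required model, attach to each node $v\in X_U$ of $F$ a new leaf that stands for the vertex $v$. This does not change the least common ancestors of distinct vertices.
\end{proof}

\section{Proof of Proposition~\ref{pro:backward}\quad{\normalfont\itshape\normalsize(from covers to transductions)}}\label{sec:backward}

We will encode $G$ in the union of models of the sets of a $2$-cover. The models have to be chosen with some care.

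\begin{example}
Let $G$ be the edgeless graph on $[n]^2$. Grouping the vertices by rows gives a $(2,1)$-model of $G$, and so does grouping them by columns. The union of these two trees contains the $1$-subdivision of $K_{n,n}$.
\end{example}

The groups in this example are unrelated to the edges of $G$. We will see that it suffices to make them connected in a suitable sense.

\subsection{Connected components in models}

For a node $s$ of a model, let $L(s)$ be the set of leaves below $s$. Call an $(h,m)$-model of $G$ \emph{connected} if its leaf set is $V(G)$ and, for each inner node $s$, there is an $m$-flip $G_s$ of $G[L(s)]$ whose components are the sets $L(s')$ for the children $s'$ of $s$. Splitting into components in this way also underlies the SC-decompositions used in~\cite{SBE}; compare the normalization of tree-models in~\cite{Computing}.

\begin{lemma}\label{lem:connected}
If a nonempty graph $G$ has an $(h,m)$-model, then it has a connected $(h,m)$-model with the same labeling.
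\end{lemma}

\begin{proof}
We use induction on $h$. If $G$ has one vertex, as it does when $h=0$, take the one-node tree. Otherwise, let $s$ be the root and let $G_s$ be the flip of $G$ specified by $\lambda$ and $C(s)$. No edge $uv$ of $G_s$ has $u\wedge v=s$, so each component $K$ of $G_s$ lies below a single child of $s$. Hence $G[K]$ has an $(h-1,m)$-model labeled by $\lambda$, and by induction a connected one. Attach these connected models to a new root. Vertices $u,v$ in different components are nonadjacent in $G_s$, so they are adjacent in $G$ exactly when $(\lambda(u),\lambda(v))\in C(s)$. Thus the new tree is a connected model of $G$.
\end{proof}

The next lemma is all we need to know about shrubdepth. That induced paths have bounded length is known~\cite{Shrub}. The argument with three edges resembles the treatment of quasi-paths in the appendix of~\cite{SBE}.

\begin{lemma}\label{lem:top}
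Let $T$ be an $(h,m)$-model of $G$.
\begin{enumerate}[(a),nosep]
\item For each node $t$ of $T$, at most $2m^2$ components $K$ of $G$ have $\tp(K)=t$.
\item Every induced path in $G$ has at most $(6m^2+1)^h$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear if $t$ is a leaf. Otherwise, a component with top $t$ does not lie below a single child of $t$, so it has an edge $uv$ with $u\wedge v=t$. Suppose there are more than $2m^2$ such components. Then three of them have such edges $u_1v_1,u_2v_2,u_3v_3$ with the same pair $(\lambda(u_i),\lambda(v_i))$. For $i\ne j$, the vertices $u_i,v_j$ carry this pair of labels too, but are nonadjacent. Hence $u_i\wedge v_j\neq t$, which means that $u_i$ and $v_j$ lie below the same child of $t$. Following the sequence $u_1,v_2,u_3,v_1$, we find $u_1$ and $v_1$ below the same child of $t$, a contradiction.

(b) We use induction on $h$, the case of a one-node tree being trivial. Color the edges of the path cyclically with three colors. The edges of each color are the components of an induced subgraph of $G$, of which $T$ is a model. By (a), at most $6m^2$ edges $uv$ of the path have $u\wedge v$ equal to the root. Deleting them leaves at most $6m^2+1$ subpaths. Each lies below a single child of the root, so it has at most $(6m^2+1)^{h-1}$ vertices.
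\end{proof}

\subsection{Gluing connected models}

\begin{proof}[Proof of Proposition~\ref{pro:backward}]
Let $G\in\CCC$. By Lemma~\ref{lem:connected}, $G$ has a $2$-cover by nonempty sets $U_1,\dots,U_N$ such that each $G[U_j]$ has a connected $(h,m)$-model $T_j$, with a labeling $\lambda_j\colon U_j\to[m]$. Here $N,h,m$ are bounded in terms of $\CCC$. Let
\[
H=T_1\cup\dots\cup T_N,
\]
where the trees share only vertices of $G$. An inner node $s$ belongs to just one tree, so $L(s)$, $C(s)$ and $G_s$ are well defined. For a leaf $v$ we have $L(v)=\{v\}$.

\smallskip\noindent\emph{The encoding.}
Use colors on $H$ to record the depth of each node in each tree containing it, the labels $\lambda_j(v)$, and the relations $C(s)$. The subgraph of $H$ induced by the nodes of $T_j$ is $T_j$ itself, and its depth is at most $h$. So a fixed formula defines the least common ancestor $x\wedge_j y$ in $T_j$. Since any two vertices of $G$ lie in a common $U_j$, the formula expressing
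\[
\text{for some } j,\quad x,y\in U_j\ \text{ and }\ (\lambda_j(x),\lambda_j(y))\in C(x\wedge_j y)
\]
satisfies~\eqref{eq:enc}. It remains to show that the graphs $H$ have low treedepth covers. Fix $p$. From now on, \emph{bounded} means bounded in terms of $\CCC$ and $p$.

\smallskip\noindent\emph{Witnesses.}
For each inner node $s$, choose a representative in every component of $G_s$. For $v\in L(s)$, let $P_s(v)$ be a shortest path in $G_s$ from $v$ to the representative of its component. By (F), $G_s$ has an $(h,m^2)$-model, so $P_s(v)$ has bounded length by Lemma~\ref{lem:top}(b). Let $W(v)$ consist of $v$ and the vertices of the paths $P_s(v)$, over the at most $Nh$ inner nodes $s$ with $v\in L(s)$. Then $|W(v)|\le c$ for a bounded $c$.

\smallskip\noindent\emph{The second cover.}
Take a $pc$-cover $\Uu$ of $G$ of bounded size whose sets induce graphs with $(h',m')$-models, for bounded $h',m'$. For $U\in\Uu$ put
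\[
X_U=\{v\in V(G): W(v)\subseteq U\},\qquad Y_U=\{s\in V(H): L(s)\cap X_U\ne\emptyset\}.
\]
The sets $Y_U$ form a $p$-cover of $H$: given $p$ nodes, pick a leaf below each, and take $U$ containing the witnesses of these leaves. It remains to fix $U$ and to bound the treedepth of $H[Y_U]$.

Let $T$ be an $(h',m')$-model of $G[U]$. The symbols $\preceq$ and $\tp$ now refer to $T$. As $X_U\subseteq U$, we can map $Y_U$ to the nodes of $T$ by
\[
\pi(s)=\tp\bigl(L(s)\cap X_U\bigr).
\]
Since $L(s')\subseteq L(s)$ for a child $s'$ of $s$,
\begin{equation}\label{eq:mono}
\text{if $s'\in Y_U$ has parent $s$ in some $T_j$, then $s\in Y_U$ and $\pi(s)\preceq\pi(s')$.}
\end{equation}
Put $b=2(mm')^2(h'+1)$ and $k=N(b+1)^h$.

\begin{claim}\label{cl:high}
For every node $t$ of $T$, at most $k$ nodes $s\in Y_U$ satisfy $\pi(s)\preceq t$.
\end{claim}

\begin{proof}
Call these nodes \emph{high}. By~\eqref{eq:mono}, the high nodes of $T_j$ are closed under taking parents. So it suffices to show that each inner node $s$ has at most $b$ high children, for then $T_j$ has at most $1+b+\dots+b^h\le(b+1)^h$ high nodes.

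Let $G'=G_s[L(s)\cap U]$. This is an $m$-flip of an induced subgraph of $G[U]$, so by (F) the tree $T$ gives an $(h',mm')$-model of $G'$. Let $s'$ be a high child of $s$, and recall that $L(s')$ is a component of $G_s$. Every $v\in L(s')\cap X_U$ is joined to the representative of this component by the path $P_s(v)$, which lies in $W(v)\subseteq U$. Hence the nonempty set $L(s')\cap X_U$ is contained in a single component $K(s')$ of $G'$, and
\[
\tp(K(s'))\preceq\pi(s')\preceq t.
\]
Different children give different components, because $K(s')\subseteq L(s')$. The node $t$ has at most $h'+1$ ancestors, and by Lemma~\ref{lem:top}(a) each is the top of at most $2(mm')^2$ components of $G'$. So $s$ has at most $b$ high children.
\end{proof}

Order each fiber of $\pi$ linearly. Declare $s$ a proper ancestor of $s'$ if $\pi(s)$ is a proper ancestor of $\pi(s')$, or if $s$ precedes $s'$ in a common fiber. This defines a rooted forest on $Y_U$. By~\eqref{eq:mono}, it is an elimination forest of $H[Y_U]$. By Claim~\ref{cl:high} with $t=\pi(s)$, every node $s$ has at most $k$ ancestors in it. Thus $H[Y_U]$ has treedepth less than $k$.
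\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

Both implications of Theorem~\ref{thm:main} come from comparing the trees of two covers of the same graph. Locality of first-order logic is needed only in Lemma~\ref{lem:local}, and the sparsity of the glued graph is a purely combinatorial fact. It holds for any bounded-size $2$-cover and any connected models of bounded depth with boundedly many labels.

The longer proof in~\cite{SBE} has by-products that Theorem~\ref{thm:main} does not need and that we have not reproved. These are quantifier elimination for transductions, and the construction of the sparse graph by an almost quantifier-free transduction. Our argument also does not compute the sparse graph from $G$ alone; for that, see~\cite{Reversal}.

\begin{thebibliography}{99}\small

\bibitem{Lacon} J.~Dreier. Lacon-, shrub- and parity-decompositions: characterizing transductions of bounded expansion classes. \emph{Log. Methods Comput. Sci.} 19(2), 2023.

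\bibitem{Bushes} J.~Dreier, J.~Gajarsk\'y, S.~Kiefer, M.~Pilipczuk, and S.~Toru\'nczyk. Treelike decompositions for transductions of sparse graphs. In \emph{LICS}, 2022. arXiv:2201.11082.

\bibitem{Reversal} J.~Dreier, J.~Gajarsk\'y, and M.~Pilipczuk. Efficient reversal of transductions of sparse graph classes. arXiv:2601.14906, 2026.

\bibitem{DKT} Z.~Dvo\v{r}\'ak, D.~Kr\'al', and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM} 60(5), 2013.

\bibitem{Gaifman} H.~Gaifman. On local and non-local properties. In \emph{Proceedings of the Herbrand Symposium}, pages 105--135. North-Holland, 1982.

\bibitem{Transducibility} J.~Gajarsk\'y, J.~G{\l}adkowski, J.~Jedelsk\'y, M.~Pilipczuk, and S.~Toru\'nczyk. First-order transducibility among classes of sparse graphs. arXiv:2505.15655, 2025.

\bibitem{Computing} J.~Gajarsk\'y and S.~Kreutzer. Computing shrub-depth decompositions. In \emph{STACS}, LIPIcs 154, 56:1--56:17, 2020.

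\bibitem{SBE} J.~Gajarsk\'y, S.~Kreutzer, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. First-order interpretations of bounded expansion classes. \emph{ACM Trans. Comput. Log.} 21(4), 2020. arXiv:1810.02389.

\bibitem{Shrub} R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, and P.~Ossona de Mendez. Shrub-depth: capturing height of dense graphs. \emph{Log. Methods Comput. Sci.} 15(1), 2019.

\bibitem{KPS} O.~Kwon, M.~Pilipczuk, and S.~Siebertz. On low rank-width colorings. \emph{European J. Combin.} 83, 2020.

\bibitem{Libkin} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem{Grad} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. \emph{European J. Combin.} 29(3):760--776, 2008.

\bibitem{Sparsity} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

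\bibitem{Types} M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. On the number of types in sparse graphs. In \emph{LICS}, 2018.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:enc}}

This is the standard normal form for transductions. Simulating copies by pendant vertices is also standard; see, e.g.,~\cite{Transducibility}.

An encoding is realized by a transduction that guesses the colors and the set $V(G)$, defines the edges by $x\ne y\wedge(\phi(x,y)\vee\phi(y,x))$, restricts to $V(G)$, and forgets all other symbols.

Conversely, apply a transduction to a class of bounded expansion, one operation at a time. We maintain the following invariant. The universe of the current structure is a color class of a colored graph $H$ from a fixed class of bounded expansion, and its relations and the graphs of its functions are defined in $H$ by fixed formulas. Under this invariant, any formula about the current structure translates into one about $H$, by substituting the definitions and relativizing the quantifiers.

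The translation handles the addition of a definable relation or function, and forgetting a symbol is trivial. Adding a unary predicate or restricting the universe takes one new color. For copying, attach to every vertex $v$ of $H$ a pendant vertex $v'$ of a new color, and let $v'$ be the copy of $v$. The old graph and the map $v'\mapsto v$ are definable, and hence so is the doubled structure. Bounded expansion is preserved: a depth-$r$ minor of the new graph becomes a depth-$r$ minor of $H$ once we delete the branch sets consisting of a single new vertex, and these have degree at most one. At the end, the formula defining the edge relation satisfies~\eqref{eq:enc}.\qed

\section{Proof of Lemma~\ref{lem:covers}}

Given a coloring from Theorem~\ref{thm:ltd}, the unions of at most $p$ color classes form a $p$-cover of bounded size and treedepth.

Conversely, suppose $H$ has a $(2r+2)$-cover by $N$ sets inducing subgraphs of treedepth at most $d$, and let $M$ be a depth-$r$ minor of $H$. Fix a center in every branch set. For each edge of $M$, choose a path on at most $2r+2$ vertices between the two centers, running first inside one branch set and then inside the other. For a set $U$ of the cover, the edges of $M$ whose paths lie in $U$ form a minor of $H[U]$, whose branch sets are the unions of the relevant parts of these paths. By (T3), there are at most $d|V(M)|$ such edges. Every chosen path lies in some set of the cover, so $|E(M)|\le Nd|V(M)|$.\qed

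\end{document}
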